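\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\pn}{\mathfrak p_n}


\begin{document}
\title[Bilinear Bochner-Riesz square function]{A short proof of $L^p$ estimates for the bilinear Bochner-Riesz square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^{p_1}\times L^{p_2}\to L^p$ estimates of Choudhary, Jotsaroop, Shrivastava and Shuin for the bilinear Bochner-Riesz square function. At each point, this square function is a constant multiple of a weighted Dirichlet norm of the product of two heat extensions in complex time. The product rule then bounds it pointwise by linear square functions and Hardy-Littlewood maximal functions. No decomposition of the multiplier is needed. We also treat the case of one infinite exponent, and show that the estimate fails when both are infinite.
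\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Stein's square function}
Let $f\in\mathcal S(\R^n)$ and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Write $B_R^\alpha$ for the Bochner-Riesz operator with symbol $(1-|\xi|^2/R^2)_+^\alpha$. For $\alpha>-1$, the square function of Stein~\cite{St} is
\[
G^\alpha f(x)=\Big(\int_0^\infty\Big|\frac{\partial}{\partial R}B_R^{\alpha+1}f(x)\Big|^2R\,dR\Big)^{1/2}.
\]
For $n\ge2$, let $k\in\{0,1,2\}$ be the residue of $n$ modulo $3$ and put
\[
\pn=\min\Big\{2+\frac{12}{4n-6-k},\ \frac{2(n+2)}{n}\Big\},
\]
which is read as $4$ when $n=2$. We shall use the following linear estimates.

\begin{theorem}\label{thm:linear}
The inequality $\|G^\delta f\|_q\lesssim\|f\|_q$ holds in the following cases.
\begin{enumerate}
\item $n\ge1$, $1<q\le2$ and $\delta>n(\frac1q-\frac12)-\frac12$ \textup{(\cite{St,Su})}.
\item $n=1$, $2\le q<\infty$ and $\delta>-\frac12$ \textup{(\cite{KS})}.
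\item $n\ge2$, $\pn\le q<\infty$ and $\delta>n(\frac12-\frac1q)-1$ \textup{(\cite{Car,LRS} and \cite[Theorem 1.2]{Lee})}.
\end{enumerate}
\end{theorem}

Throughout, implicit constants depend only on the dimension, the indices and the exponents, and $M$ is the Hardy-Littlewood maximal operator.

\subsection{Bilinear Bochner-Riesz means and square function}
For $f,g\in\mathcal S(\R^n)$, the bilinear means are obtained by restricting the linear means on $\R^{2n}$ to the diagonal: $\B_R^\alpha(f,g)(x)=B_R^\alpha(f\otimes g)(x,x)$. Bernicot, Grafakos, Song and Yan~\cite{BGSY} proved $L^p$ bounds for them, and Jeong, Lee and Vargas~\cite{JLV} improved these bounds using linear square functions. Jotsaroop and Shrivastava~\cite{JS} reached the same range for the maximal operator. Choudhary, Jotsaroop, Shrivastava and Shuin~\cite{CJSS} then introduced
\begin{equation}\label{eq:def}
\G^\alpha(f,g)(x)=\Big(\int_0^\infty\Big|\frac{\partial}{\partial R}\B_R^{\alpha+1}(f,g)(x)\Big|^2R\,dR\Big)^{1/2}=G^\alpha(f\otimes g)(x,x)
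\end{equation}
and studied the estimate
\begin{equation}\label{eq:goal}
\|\G^\alpha(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2},\qquad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}

Their main result is Theorem~\ref{thm:main} below. Their proof follows~\cite{JS}. It cuts the symbol dyadically in $1-|\xi|^2/R^2$ and applies an identity of Stein and Weiss to each piece. The resulting operators are reduced to localized forms of Theorem~\ref{thm:linear}(3) by two further decompositions, Taylor expansions and vector-valued Calder\'on-Zygmund theory. We know of no other proof. The later work on multilinear square functions \cite{Sh,HLZ} and on M\'etivier groups~\cite{Si} also builds on the method of~\cite{JS}.

\subsection{Method of proof and related work}
A Laplace transform in $R^2$ replaces the Bochner-Riesz symbol by
\[
e^{-z(|\xi|^2+|\eta|^2)}=e^{-z|\xi|^2}e^{-z|\eta|^2},\qquad \operatorname{Re}z>0,
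\]
in which the variables are already separated. Plancherel's theorem, the mean value inequality and the product rule then give a pointwise bound for $\G^\alpha$. For finite exponents the main theorem follows by H\"older's inequality. The one deep input is Theorem~\ref{thm:linear}(3). It is also the input in~\cite{CJSS}, and it is the reason why $\pn$ appears in the statement.

The ingredients have precedents. Kaneko and Sunouchi~\cite{KS} compared linear square functions pointwise by applying Plancherel's theorem in the dilation parameter. Lee, Rogers and Seeger~\cite{LRS} connected $G^\alpha$ with space-time estimates for the Schr\"odinger equation. Square functions of complex-time semigroups appear in the spectral multiplier theorems of Kriegler~\cite{Kr}; see also~\cite{KW}. The closest bilinear argument is that of Honz\'ik and Male\v cek~\cite{HM}. They expand a single radial symbol in a Fourier series in $|\xi|^2+|\eta|^2$ and factor the exponentials to obtain $L^2\times L^2\to L^1$ bounds. Fourier series were used earlier to separate variables in~\cite{BGSY}. For an infinite exponent we use the classical Carleson measure argument for paraproducts \cite{FS,CM}. What we add is the observation that $\G^\alpha$ is exactly a weighted Dirichlet norm of a product, and the pointwise bound that follows from it.

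\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the statements. We prove the pointwise bound in Section~\ref{sec:point} and deduce the main theorem in Section~\ref{sec:main}. Section~\ref{sec:other} recovers two companion theorems of~\cite{CJSS}, and Section~\ref{sec:nec} gives the counterexample for $p_1=p_2=\infty$.

\section{Results}\label{sec:results}

\subsection{$L^p$ estimates for $\G^\alpha$}
For $n\ge2$ and $2\le q\le\infty$, set $\alpha(q)=\max\{n(\frac12-\frac1q)-\frac12,0\}$ and
\[
a(q)=\begin{cases}
\dfrac{1-2/q}{1-2/\pn}\,\alpha(\pn)&\text{if }2\le q<\pn,\\[2ex]
\alpha(q)&\text{if }\pn\le q\le\infty.
\end{cases}
\]
Thus $0\le a(q)\le a(\infty)=\frac{n-1}2$. In each of the four cases that define it, the index of~\cite{CJSS} is
\[
\alpha_*(p_1,p_2)=a(p_1)+a(p_2).
\]

\begin{theorem}[\cite{CJSS}]\label{thm:main}
Suppose that $n\ge2$ and that $p_1,p_2\in[2,\infty]$ are not both infinite. Then \eqref{eq:goal} holds for every $\alpha>\alpha_*(p_1,p_2)$.
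\end{theorem}

The statement in~\cite{CJSS} does not exclude infinite exponents, although the linear square function estimates require finite ones. We therefore give a separate argument when one exponent is infinite. The remaining pair has to be excluded.

\begin{proposition}\label{prop:nec}
For all $n\ge1$ and $\alpha>-1$, the estimate \eqref{eq:goal} is false when $p_1=p_2=\infty$.
\end{proposition}

The method also gives the following two results of~\cite{CJSS}.

\begin{theorem}[\cite{CJSS}]\label{thm:other}
The estimate \eqref{eq:goal} holds in the following cases.
\begin{enumerate}
\item $n=1$, $1<p_1,p_2<\infty$ and $\alpha>(\frac1{p_1}-\frac12)_++(\frac1{p_2}-\frac12)_+$.
\item $n\ge1$, $p_1=p_2=q\in(1,2)$ and $\alpha>(2n-1)(\frac1q-\frac12)$.
\end{enumerate}
\end{theorem}

\subsection{Pointwise estimate for $\G^\alpha$}
The passage from linear to bilinear estimates is made by the next inequality. Its proof does not use Theorem~\ref{thm:linear}.

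\begin{theorem}\label{thm:point}
Let $n\ge1$, $\delta_1,\delta_2>-1$ and $f,g\in\mathcal S(\R^n)$. At every point of $\R^n$,
\[
\G^{\delta_1+\delta_2+1}(f,g)\lesssim G^{\delta_1}f\cdot G^{\delta_2}g+G^{\delta_1}f\cdot Mg+Mf\cdot G^{\delta_2}g.
\]
\end{theorem}

In particular, any improvement of Theorem~\ref{thm:linear}, such as that of Gan, Oh and Wu~\cite{GOW}, passes directly to $\G^\alpha$.

\section{Proof of Theorem~\ref{thm:point}}\label{sec:point}

Let $\HH$ be the open right half-plane, with area measure $dA$. For $z\in\HH$ we always write
\[
z=\sigma+i\tau=re^{i\phi},\qquad w=w(z)=\sigma/r=\cos\phi .
\]
For $\gamma>0$ and $F$ holomorphic on $\HH$, define
\[
D_\gamma(F)=\Big(\int_\HH|F'|^2w^{2\gamma}\,dA\Big)^{1/2},\qquad N_\gamma(F)=\sup_\HH w^\gamma|F|.
\]
The heat kernel $k_z(y)=(\pi/z)^{n/2}e^{-\pi^2|y|^2/z}$ has Fourier transform $e^{-z|\xi|^2}$. Put $u_f(x,z)=k_z*f(x)$. This function is holomorphic in $z\in\HH$, and primes, $D_\gamma$ and $N_\gamma$ always refer to that variable. For $r>0$ the kernel $k_r$ is positive and radially decreasing, with integral $1$. Since $|k_z|=w^{-n/2}k_{r/w}$, we have
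\begin{equation}\label{eq:heat}
|u_f(x,z)|\le w^{-n/2}\,k_{r/w}*|f|(x)\le w^{-n/2}Mf(x).
\end{equation}

\begin{lemma}\label{lem:identity}
For each $\gamma>0$ there is $c_\gamma>0$ such that, for $f,g\in\mathcal S(\R^n)$ and at every point of $\R^n$,
\[
G^{\gamma-1}f=c_\gamma D_\gamma(u_f),\qquad \G^{\gamma-1}(f,g)=c_\gamma D_\gamma(u_fu_g).
\]
\end{lemma}

\begin{proof}
Fix $x$, and for $t>0$ let
\[
b(t)=\int_{\R^n}|\xi|^2(t-|\xi|^2)_+^{\gamma-1}\hat f(\xi)e^{2\pi ix\cdot\xi}\,d\xi .
\]
With $t=R^2$ we have $R\,\partial_RB_R^\gamma f(x)=2\gamma t^{-\gamma}b(t)$, so
\[
G^{\gamma-1}f(x)^2=2\gamma^2\int_0^\infty|b(t)|^2t^{-2\gamma-1}\,dt.
\]
For $\lambda\ge0$ we have $\int_0^\infty e^{-zt}(t-\lambda)_+^{\gamma-1}dt=\Gamma(\gamma)z^{-\gamma}e^{-z\lambda}$. By Fubini's theorem, $e^{-\sigma t}b(t)$ is integrable on $(0,\infty)$ and
\[
\int_0^\infty e^{-zt}b(t)\,dt=-\Gamma(\gamma)z^{-\gamma}u_f'(x,z).
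\]
Plancherel's theorem in $\tau$ gives
\[
2\pi\int_0^\infty|b(t)|^2e^{-2\sigma t}\,dt=\Gamma(\gamma)^2\int_\R|u_f'(x,z)|^2|z|^{-2\gamma}\,d\tau,
\]
where both sides may be infinite. Multiply by $\sigma^{2\gamma}$ and integrate over $\sigma>0$. As $\int_0^\infty\sigma^{2\gamma}e^{-2\sigma t}d\sigma=\Gamma(2\gamma+1)(2t)^{-2\gamma-1}$, we obtain the first identity, with a constant that does not depend on $n$. The second is the first applied to $f\otimes g$ at the point $(x,x)$, by \eqref{eq:def} and the equality $u_{f\otimes g}((x,x),z)=u_f(x,z)u_g(x,z)$.
\end{proof}

The next lemma is a version of the familiar growth estimate in weighted Dirichlet spaces.

\begin{lemma}\label{lem:growth}
If $F$ is holomorphic on $\HH$ and $\gamma>0$, then
\[
N_\gamma(F)\lesssim\sup_{r>0}|F(r)|+D_\gamma(F).
\]
\end{lemma}

\begin{proof}
Let $\Delta_z$ be the closed disc with centre $z$ and radius $\sigma/2$. Then
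\begin{equation}\label{eq:disc}
|\zeta|\le 3r/2\quad\text{and}\quad w(\zeta)\ge w(z)/3\qquad\text{for }\zeta\in\Delta_z.
\end{equation}
Since $|F'(z)|^2$ is at most the mean of $|F'|^2$ over $\Delta_z$, it follows that $|F'(z)|\lesssim\sigma^{-1}w^{-\gamma}D_\gamma(F)$. Integrating along the circular arc from $r$ to $z$, we get
\[
|F(z)-F(r)|\lesssim D_\gamma(F)\int_0^{|\phi|}(\cos\theta)^{-\gamma-1}\,d\theta\lesssim w^{-\gamma}D_\gamma(F).\qedhere
\]
\end{proof}

Now put $\gamma_j=\delta_j+1$, $U=u_f$ and $V=u_g$. The product rule $(UV)'=U'V+UV'$ gives
\begin{equation}\label{eq:product}
D_{\gamma_1+\gamma_2}(UV)\le D_{\gamma_1}(U)N_{\gamma_2}(V)+N_{\gamma_1}(U)D_{\gamma_2}(V).
\end{equation}
By Lemma~\ref{lem:growth} and \eqref{eq:heat},
\[
N_{\gamma_1}(U)\lesssim Mf+D_{\gamma_1}(U),\qquad N_{\gamma_2}(V)\lesssim Mg+D_{\gamma_2}(V).
\]
Inserting these bounds in \eqref{eq:product} and applying Lemma~\ref{lem:identity} proves Theorem~\ref{thm:point}. \qed

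\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The right-hand sides in Lemma~\ref{lem:identity} make sense for functions in any $L^q$, $1\le q\le\infty$. We use them to define the square functions for such inputs, and the proof of Theorem~\ref{thm:point} is unchanged. Theorem~\ref{thm:linear} extends to all of $L^q$ by density and Fatou's lemma. It gives
\begin{equation}\label{eq:lin}
\|D_\gamma(u_f)\|_q\lesssim\|f\|_q\qquad\text{for }2\le q<\infty\text{ and }\gamma>a(q)+\tfrac12.
\end{equation}
Indeed, for $q=2$ and $q\ge\pn$ this is a restatement of parts (1) and (3). Moreover, \eqref{eq:lin} says that the linear map $f\mapsto u_f'$ takes $L^q$ boundedly into $L^q(\R^n;L^2(\HH,w^{2\gamma}dA))$. Complex interpolation of these spaces takes convex combinations of the pairs $(1/q,\gamma)$; see \cite[Theorems 5.1.2 and 5.5.3]{BL}. Since $a(q)$ is affine in $1/q$ for $2\le q\le\pn$, the remaining exponents follow.

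\subsection*{Case I: Both exponents are finite}
As $\alpha>a(p_1)+a(p_2)$, we can write $\alpha=\delta_1+\delta_2+1$ with $\delta_j>a(p_j)-\frac12$. Both $G^{\delta_j}$ and $M$ are bounded on $L^{p_j}$, the former by \eqref{eq:lin}. Theorem~\ref{thm:point} and H\"older's inequality give \eqref{eq:goal}.

\subsection*{Case II: One exponent is infinite}
By symmetry and homogeneity, assume that $p_1=\infty$, $p_2=p\in[2,\infty)$ and $\|f\|_\infty=1$. Write
\[
\alpha+1=\gamma+\tfrac n2,\qquad\text{so that}\qquad\gamma>a(p)+\tfrac12\ge\tfrac12 .
\]
Again let $U=u_f$ and $V=u_g$. By \eqref{eq:heat}, \eqref{eq:disc} and Cauchy's estimate on $\Delta_z$,
\begin{equation}\label{eq:U}
|U|\le w^{-n/2},\qquad r|U'|\lesssim w^{-n/2-1}.
\end{equation}
We split
\[
(UV)'(z)=U(z)V'(z)+U'(z)\big(V(z)-V(r)\big)+U'(z)V(r)
\]
and denote the norms of the three terms in $L^2(\HH,w^{2\gamma+n}dA)$ by $I_1(x)$, $I_2(x)$ and $I_3(x)$. Then $\G^\alpha(f,g)\lesssim I_1+I_2+I_3$.

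By \eqref{eq:U}, $I_1\le D_\gamma(V)$. For $I_2$ we use Hardy's inequality \cite[Appendix A.4]{StSI},
\[
\int_0^\infty\Big(\int_t^\infty\psi\Big)^2t^{2\gamma-2}\,dt\lesssim\int_0^\infty\psi(t)^2t^{2\gamma}\,dt\qquad(\psi\ge0,\ \gamma>\tfrac12),
\]
in the variable $t=\frac\pi2-|\phi|\approx w$, separately for $\phi>0$ and $\phi<0$. With \eqref{eq:U} it gives
\begin{align*}
I_2^2&\lesssim\int_0^\infty\!\!\int_{-\pi/2}^{\pi/2}|V(re^{i\phi})-V(r)|^2w^{2\gamma-2}\,d\phi\,\frac{dr}r\\
&\lesssim\int_0^\infty\!\!\int_{-\pi/2}^{\pi/2}|rV'(re^{i\phi})|^2w^{2\gamma}\,d\phi\,\frac{dr}r=D_\gamma(V)^2 .
\end{align*}
Hence $\|I_1+I_2\|_p\lesssim\|g\|_p$ by \eqref{eq:lin}. For $I_3$ we need a Carleson condition.

\begin{lemma}\label{lem:carleson}
For a cube $Q$ of side length $\ell$, let
\[
E_Q(x)=\int_{\{z\in\HH:\,r<\ell^2\}}|U'(x,z)|^2w^{2\gamma+n}\,dA .
\]
Then $\int_QE_Q^p\,dx\lesssim|Q|$.
\end{lemma}

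\begin{proof}
It suffices to treat $f_0=f\chi_{3Q}$ and $f_1=f-f_0$ separately. Since $\gamma+\frac n2>a(2p)+\frac12$, the estimate \eqref{eq:lin} bounds the contribution of $f_0$ by
\[
\|D_{\gamma+n/2}(u_{f_0})\|_{2p}^{2p}\lesssim\|f_0\|_{2p}^{2p}\lesssim|Q|.
\]
Next fix $0<\epsilon<\gamma-\frac12$. For $x\in Q$, the first inequality in \eqref{eq:heat} gives
\[
|u_{f_1}(x,z)|\le w^{-n/2}\int_{\R^n}(|y|/\ell)^{2\epsilon}k_{r/w}(y)\,dy\lesssim w^{-n/2-\epsilon}(r/\ell^2)^\epsilon .
\]
By \eqref{eq:disc} and Cauchy's estimate, $r|u_{f_1}'(x,z)|\lesssim w^{-n/2-1-\epsilon}(r/\ell^2)^\epsilon$. So the contribution of $f_1$ to $E_Q(x)$ is at most a constant times
\[
\int_0^{\ell^2}(r/\ell^2)^{2\epsilon}\,\frac{dr}r\int_{-\pi/2}^{\pi/2}(\cos\phi)^{2\gamma-2-2\epsilon}\,d\phi\lesssim1.\qedhere
\]
\end{proof}

Let $h\ge0$ satisfy $\|h\|_{(p/2)'}=1$, and put $H=(M(h^{p'}))^{1/p'}$. As $p'<(p/2)'$, we have $\|H\|_{(p/2)'}\lesssim1$. On $\R^n\times\HH$ consider the measure and the boxes
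\[
d\mu=h(x)|U'(x,z)|^2w^{2\gamma+n}\,dA\,dx,\qquad T(Q)=Q\times\{z\in\HH:r<\ell(Q)^2\},
\]
where $\ell(Q)$ is the side length of $Q$. By H\"older's inequality and Lemma~\ref{lem:carleson},
\begin{equation}\label{eq:box}
\mu(T(Q))=\int_QhE_Q\,dx\lesssim|Q|\Big(\frac1{|Q|}\int_Qh^{p'}dx\Big)^{1/p'}\lesssim\int_QH\,dx .
\end{equation}
Given $(x,z)$, let $Q$ be the dyadic cube containing $x$ with $\ell(Q)^2/4\le r<\ell(Q)^2$. For $x'\in Q$ and $y\in\R^n$ we have $k_r(x-y)\le C_nk_{2r}(x'-y)$, and therefore $|V(x,r)|\le C_n\inf_QMg$. It follows that the set $\{(x,z):|V(x,r)|>C_n\lambda\}$ is covered by the boxes over the maximal dyadic cubes contained in $\{Mg>\lambda\}$, which has finite measure. These cubes are disjoint, so \eqref{eq:box} gives
\[
\mu\{(x,z):|V(x,r)|>C_n\lambda\}\lesssim\int_{\{Mg>\lambda\}}H\,dx .
\]
Integrating against $\lambda\,d\lambda$, we obtain
\[
\int_{\R^n}I_3^2\,h\,dx=\int|V(x,r)|^2\,d\mu\lesssim\int_{\R^n}(Mg)^2H\,dx\lesssim\|g\|_p^2 .
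\]
The supremum over $h$ gives $\|I_3\|_p\lesssim\|g\|_p$, and Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:other}}\label{sec:other}

For part (1), write $\alpha=\delta_1+\delta_2+1$ with $\delta_j>(\frac1{p_j}-\frac12)_+-\frac12$. Then apply Theorem~\ref{thm:point}, H\"older's inequality and parts (1) and (2) of Theorem~\ref{thm:linear}.

For part (2), we estimate $N_\gamma$ directly. The inequality $\|N_\gamma(u_f)\|_s\lesssim\|f\|_s$ holds for $s=2$ and $\gamma>\frac12$, by Lemmas~\ref{lem:identity} and~\ref{lem:growth} and Theorem~\ref{thm:linear}(1). By \eqref{eq:heat}, it also holds for every $s>1$ when $\gamma=\frac n2$. Linearize the supremum by a measurable choice $z=z(x)$ and interpolate with change of measure \cite[Theorem 5.5.3]{BL}. Taking the second exponent close to $1$, we get
\[
\|N_{\gamma_2}(u_f)\|_q\lesssim\|f\|_q\qquad\text{for }\gamma_2>\tfrac12+(n-1)\big(\tfrac1q-\tfrac12\big).
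\]
Theorem~\ref{thm:linear}(1) gives $\|D_{\gamma_1}(u_f)\|_q\lesssim\|f\|_q$ for $\gamma_1>\frac12+n(\frac1q-\frac12)$. By hypothesis we can choose such $\gamma_1,\gamma_2$ with $\gamma_1+\gamma_2=\alpha+1$. As in \eqref{eq:product},
\[
D_{\alpha+1}(u_fu_g)\le D_{\gamma_1}(u_f)N_{\gamma_2}(u_g)+N_{\gamma_2}(u_f)D_{\gamma_1}(u_g).
\]
Lemma~\ref{lem:identity} and H\"older's inequality finish the proof. \qed

\section{Necessity of $p<\infty$: Proof of Proposition~\ref{prop:nec}}\label{sec:nec}

Let $f(y)=e^{i\log|y|}$. By scaling and analytic continuation,
\[
u_f(0,z)=cz^{i/2},\qquad c=\pi^{-i}\,\Gamma\big(\tfrac{n+i}2\big)\big/\Gamma\big(\tfrac n2\big)\ne0 .
\]
Thus $|(u_f^2)'(0,z)|\approx1/r$, and $D_{\alpha+1}(u_f^2)=\infty$ at $x=0$. Choose $f_j\in C_c^\infty(\R^n)$ with $|f_j|\le1$ and $f_j\to f$ almost everywhere. By dominated convergence, $(u_{f_j}^2)'(0,z)\to(u_f^2)'(0,z)$ for each $z\in\HH$. Lemma~\ref{lem:identity} and Fatou's lemma give $\G^\alpha(f_j,f_j)(0)\to\infty$. They also show that $\G^\alpha(f_j,f_j)$ is lower semicontinuous in $x$. Hence
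\[
\|\G^\alpha(f_j,f_j)\|_\infty\ge\G^\alpha(f_j,f_j)(0)\to\infty,
\]
although $\|f_j\|_\infty\le1$. \qed

\end{document}
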